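\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\G}{\mathrm{G}}
\newcommand{\Gpp}{\mathrm{G}^{++}}
\newcommand{\qrat}{\mathrm{QRAT}}
\newcommand{\dqrat}{\mathrm{DQRAT}}
\newcommand{\ind}{\mathrm{IndExt}}
\newcommand{\qs}{\mathrm{Q}_{\mathtt{shift}}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}
\title{Clausal Proofs Are as Short as Sequent Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, as refutation systems for quantified Boolean formulae, (i) the clausal system $\qrat$ polynomially simulates the sequent calculus $\G$ of Kraj\'{\i}\v{c}ek and Pudl\'ak, and (ii) $\G$ polynomially simulates resolution with independent extension. The opposite simulations are known, so the three systems are equivalent.
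\end{abstract}

\maketitle

\section{Introduction}
A coin is about to be tossed, and we reason thus:
\begin{enumerate}
\item Whichever way the coin falls, some bet wins.
\item So one bet wins on heads, and one bet wins on tails.
\item Both can be written down before the toss. The coin only has to choose between them.
\end{enumerate}
With quantifiers ranging over truth values, this becomes a derivation:
\begin{equation}\label{coin}
\infer{\exists y^0\,\exists y^1\,\forall u\,\exists y\ \big(\varphi(u,y)\wedge(y\leftrightarrow y^u)\big)}
{\infer{\exists y^0\,\exists y^1\ \big(\varphi(0,y^0)\wedge\varphi(1,y^1)\big)}
{\forall u\,\exists y\ \varphi(u,y)}}
\end{equation}
The first inference is \emph{universal expansion}. It doubles the formula, so it would seem that a short proof can use it only a few times. However, the second inference undoes the doubling. The net result is that a witness has crossed a universal quantifier, while the formula has grown by only an additive constant.

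We use this to determine the relative strength of three proof systems for quantified Boolean formulae (QBFs):
\begin{itemize}
\item the sequent calculus $\G$ \cite{KP}, which may cut on arbitrary quantified formulae;
\item the system $\qrat$ \cite{HSB}, designed for certifying QBF preprocessing, which edits a single set of clauses under a single quantifier prefix;
\item resolution with \emph{independent extension} \cite{CP}, whose prefixes need not be linearly ordered.
\end{itemize}
It is known that the first simulates the second, and that the third simulates both. To our knowledge, it has remained open whether any of these simulations can be reversed. Our main result is that all of them can. In particular, $\qrat$ stands to $\G$ as its propositional ancestor $\mathrm{DRAT}$ stands to extended Frege.

The difficulty in simulating $\G$ by clauses lies in its quantifier rules. A strong quantifier inference is justified by the absence of its characteristic variable from one sequent. In a clausal proof everything derived so far lives under one prefix, and that variable does not go away. We therefore follow Aguilera and Baaz \cite{AB} in giving up the local condition. They observed that individually unsound quantifier inferences are harmless, provided that each characteristic variable serves only one formula and that the dependencies among these variables are acyclic. For us, these are exactly the conditions under which the characteristic variables can be \emph{defined}, one after another, as outermost existential variables. The values from which they are defined are carried to the front of the prefix by \eqref{coin}.

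The simulation of $\G$ is proved in Section \ref{SectSimulation}, and Section \ref{SectProperties} examines which features of $\qrat$ it requires. Independent extension is the subject of Section \ref{SectDependency}.

\section{Sequents and Clauses}\label{SectPrelim}
Formulae are built from the constants $0,1$ and from propositional variables by means of $\neg,\wedge,\vee,\forall,\exists$. Free and bound variables are distinct sorts of symbols, and we identify formulae that differ only in the names of bound variables. A \emph{clause} is a set of literals without a complementary pair, read as a disjunction. A \emph{QBF} is a closed formula $\Pi.\varphi$, where the prefix $\Pi$ is a sequence of quantified variables and $\varphi$ is a conjunction of clauses. A variable of $\Pi$ is \emph{vacuous} if it does not occur in $\varphi$.

For $b\in\{0,1\}$, we write $x=b$ for the literal that is true when $x$ has the value $b$, and $x\neq b$ for its complement. An expression such as $(u=b)\to(y\leftrightarrow y')$ stands for the corresponding clauses.

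The size of a proof is its number of symbols. A system \emph{simulates} another if refutations in the latter can be transformed in polynomial time into refutations of the same formula in the former.

\begin{defi}[$\G$]
The calculus $\G$ has the axioms $A\vdash A$, $\ 0\vdash\ $ and $\ \vdash 1$, the structural and propositional rules of $\mathrm{LK}$, including cut, and the rules
\begin{align*}
\infer{\Gamma,\forall x\,A(x)\vdash\Delta}{\Gamma,A(t)\vdash\Delta} &&
\infer{\Gamma\vdash\Delta,\exists x\,A(x)}{\Gamma\vdash\Delta,A(t)}\\[1ex]
\infer{\Gamma,\exists x\,A(x)\vdash\Delta}{\Gamma,A(a)\vdash\Delta} &&
\infer{\Gamma\vdash\Delta,\forall x\,A(x)}{\Gamma\vdash\Delta,A(a)}
\end{align*}
The upper two rules are \emph{weak}; in them, $t$ is a quantifier-free formula. The lower two are \emph{strong}; in them, the \emph{characteristic variable} $a$ must not occur in the conclusion. The quantified formula introduced is the \emph{critical} formula. Proofs are directed acyclic graphs. A refutation of a QBF $\Psi$ is a proof of $\Psi\vdash$.
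\end{defi}

This is the formulation of Cook and Morioka \cite{CM}, which is polynomially equivalent to that of \cite{KP}. The next definition transfers the calculus $\mathrm{LK}^{++}$ of \cite{AB} to propositional quantifiers. We only use it for closed end-sequents.

\begin{defi}[$\Gpp$]
The calculus $\Gpp$ is obtained from $\G$ by dropping the restriction on characteristic variables and imposing two conditions on the proof as a whole:
\begin{itemize}
\item (very weak regularity) strong inferences with the same characteristic variable have the same critical formula;
\item (side-variable condition) the relation `$a'$ occurs in the critical formula belonging to $a$' has no cycles, including cycles of length one.
\end{itemize}
\end{defi}

\begin{exm}\label{ExWitness}
A $\Gpp$-proof may contain the unsound inference
\[
\infer{\exists x\,A(x)\vdash A(a)}{A(a)\vdash A(a)}
\]
Its conclusion becomes true once $a$ is given the truth value of $A(1)$. Likewise, $A(a)\vdash\forall x\,A(x)$ becomes true once $a$ is given the value of $\neg A(1)$.
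\end{exm}

We turn to clauses. A disjunction $C$ of literals is an \emph{asymmetric tautology} over $\varphi$ if unit propagation on $\varphi\wedge\neg C$ reaches a conflict. A literal $k$ is \emph{outer} to a literal $l$ if it is quantified to the left of $l$ or in the same block.

\begin{defi}[$\qrat$]
A clause $C$ has the \emph{$\qrat$ property} on $l\in C$ over $\varphi$ if, for every $D\in\varphi$ containing $\bar l$, the disjunction
\[
(C\setminus\{l\})\cup\{k\in D\setminus\{\bar l\}: k\text{ is outer to }l\}
\]
is an asymmetric tautology over $\varphi$. A $\qrat$-refutation transforms a QBF into one containing the empty clause by the following steps:
\begin{itemize}
\item insert a new variable, with either quantifier, anywhere in the prefix;
\item delete a clause;
\item (ATA) add a clause that is an asymmetric tautology;
\item (QRATA) add a clause with the $\qrat$ property on an existential literal;
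\item (QRATU) remove a universal literal from a clause that has the $\qrat$ property on it over the other clauses;
\item (EUR) remove a universal literal $l$ from a clause $C$, if no resolution path leads from $C$ to a clause containing $\bar l$.
\end{itemize}
Here a resolution path is a sequence of clauses in which neighbours clash on an existential variable to the right of $l$, with successive clashes on different variables.
\end{defi}

We allow arbitrary extensions of the prefix, as in the studies of $\qrat$ in \cite{CC,CH}. Proposition \ref{PropUniversals} describes what happens if new variables must be existential.

Heule, Seidl and Biere \cite{HSB} showed that $\qrat$ expresses the usual preprocessing techniques, among them universal expansion. It was later shown to simulate long-distance resolution \cite{KHS} and the expansion calculus $\forall\mathrm{Exp}{+}\mathrm{Res}$ \cite{KS}. In the other direction, Chew and Heule \cite{CH} proved that $\G$ simulates $\qrat$. Our main theorem is the converse:

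\begin{theorem}\label{main}
$\qrat$ simulates $\G$.
\end{theorem}

Chew and Peitl \cite{CP} introduced QU-resolution with independent extension, which we abbreviate to $\ind$. They proved that it simulates $\qrat$, $\G$, and Blinkhorn's system $\dqrat$ \cite{Bl}. We show in Section \ref{SectDependency} that it is simulated by $\G$ and by $\dqrat$. Together with Theorem \ref{main}, this gives:

\begin{cor}\label{CorAll}
On QBFs, the systems $\qrat$, $\G$, $\ind$ and $\dqrat$ all simulate one another.
\end{cor}

The first step towards Theorem \ref{main} is to forget the local condition on characteristic variables.

\begin{proposition}\label{PropForget}
$\Gpp$ simulates $\G$.
\end{proposition}
\begin{proof}
Tree-like $\G$ simulates $\G$; see \cite[Section VII.4]{CN}. In a tree-like proof, rename the characteristic variables so that each belongs to one inference and occurs only above it. Very weak regularity then holds. If a characteristic variable $a'$ occurs in the critical formula belonging to $a$, then the inference of $a'$ lies strictly below that of $a$. Hence there are no cycles.
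\end{proof}

\section{Polynomial Simulation}\label{SectSimulation}
We pass from $\Gpp$ to $\qrat$ through an auxiliary clausal calculus, in which existential variables can be moved across universal ones. The \emph{block after} a universal variable $u$ is the set of existential variables between $u$ and the next universal variable, or the end of the prefix.

\begin{defi}
The calculus $\qs$ has the rules of $\qrat$ for inserting variables and deleting clauses, the rule ATA, and the following four rules.
\begin{itemize}
\item (definition) Insert an existential variable $v$ to the right of variables $y_1,\dots,y_k$, where $k\leq3$, and add $v\leftrightarrow f(\vec y)$ for a Boolean function $f$. The clauses added are $(\vec y=\vec b)\to(v=f(\vec b))$, for $\vec b\in\{0,1\}^k$.
\item (reduction) Remove a universal literal from a clause that has no existential variable to the right of that literal.
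\item (split) Given $e$ in the block after $u$, insert existential variables $e^0,e^1$ immediately to the left of $u$, and add $(u=b)\to(e\leftrightarrow e^b)$ for $b=0,1$.
\item (shift) Let $Y$ be the set of existential variables to the right of a universal variable $u$, and let $W\subseteq Y$. Suppose that no clause with a variable of $W$ contains $u$ or a variable of $Y\setminus W$. Move those members of $W$ that are in the block after $u$ to the immediate left of $u$.
\end{itemize}
\end{defi}

\begin{proposition}\label{PropShift}
$\qrat$ simulates $\qs$.
\end{proposition}
\begin{proof}
We keep the current formula of the $\qrat$-derivation equal to that of the $\qs$-derivation, apart from the names of variables and some additional vacuous variables. The latter play no part in what follows, and `the block after $u$' always refers to the prefix without them.

The clauses of a definition can be added by QRATA, since two of them with opposite signs of $v$ also clash on one of the outer variables $y_i$. A reduction is an instance of EUR.

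Now consider a split or a shift at $u$, applied to $\Pi.\varphi$. Let $Y$ be the set of existential variables to the right of $u$, and let $Y_1$ be the block after $u$. We may assume that $Y_1$ is not empty. We carry out the two inferences of \eqref{coin}. The first is the known simulation of expansion from \cite{HSB}.

\medskip
\noindent\textsc{Step I: Expansion.} For $y\in Y$, insert existential variables $y^0,y^1$ immediately to the right of $y$, and add
\begin{equation}\label{eqCopy}
(u=b)\to(y\leftrightarrow y^b)\qquad(b=0,1).
\end{equation}
The two clauses containing $y^b$ clash on the outer variable $y$, so QRATA applies.

For a clause $C\in\varphi$ that does not contain the literal $u=b$, obtain $C^b$ by omitting $u\neq b$ and replacing each $y\in Y$ by $y^b$. Add
\begin{equation}\label{eqSide}
(u\neq b)\vee C^b.
\end{equation}
This is an asymmetric tautology: when it is falsified, the clauses \eqref{eqCopy} propagate the values of the $y^b$ to the $y$, and $C$ becomes false. Delete everything except the clauses \eqref{eqSide}, which we call \emph{$b$-clauses}.

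A $0$-clause and a $1$-clause share no existential variable to the right of $u$. Thus a resolution path starting at a $b$-clause visits only $b$-clauses, and none of these contains the literal $u=b$. We may therefore remove all literals on $u$, one at a time, by EUR. This leaves the clauses $C^b$.

\medskip
\noindent\textsc{Step II: Recombination.} Insert a universal variable $u'$ immediately after the last of the variables $y^b$ with $y\in Y_1$. Directly after $u'$, insert an existential variable $y'$ for each $y\in Y_1$, in the original order. For $y\in Y\setminus Y_1$, insert an existential variable $y'$ immediately after $y^0,y^1$. Add
\begin{equation}\label{eqBack}
(u'=b)\to(y'\leftrightarrow y^b)\qquad(y\in Y,\ b=0,1).
\end{equation}
Two of these clauses with opposite signs of $y'$ clash on $u'$ or on some $y^b$. These variables are outer to $y'$, so QRATA applies again.

Let $C'$ be $C$ with $u'$ in place of $u$, and $y'$ in place of each $y\in Y$. Whenever $C^b$ is defined, we can add $(u'\neq b)\vee C'$ by ATA, since falsifying it falsifies $C^b$ through \eqref{eqBack}. If $u$ occurs in $C$, the clause so added is $C'$. Otherwise, $C'$ is the resolvent of the two clauses added, and we add it by ATA.

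\medskip
\noindent\textsc{Step III: Deletion.} For a split, keep the clauses $C'$ and the four clauses \eqref{eqBack} with $y=e$. Since $e^0,e^1$ stand to the left of $u'$, this is the required formula, up to renaming.

For a shift, keep $C^0$ if $C$ has a variable of $W$, and keep $C'$ otherwise. By the hypothesis on $W$, the result is $\varphi$ with $y$ renamed to $y^0$ for $y\in W$, with $y$ renamed to $y'$ for $y\in Y\setminus W$, and with $u$ renamed to $u'$. The variables $y^0$ with $y\in W\cap Y_1$ are to the left of $u'$, and the order is otherwise unchanged.

\medskip
If $\Pi.\varphi$ has size $s$, these three steps use $O(s)$ inferences and $O(s)$ new variables. The duplicated clauses have been deleted before the next rule is simulated. Hence the total size is polynomial in that of the $\qs$-refutation.
\end{proof}

By Propositions \ref{PropForget} and \ref{PropShift}, it remains to prove the following.

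\begin{theorem}\label{mainqs}
$\qs$ simulates $\Gpp$.
\end{theorem}
\begin{proof}
Let $\pi$ be a $\Gpp$-refutation of
\[
\Psi=Q_nx_n\dots Q_1x_1.\varphi.
\]
We introduce a variable for the truth value of each formula of $\pi$. Then $\pi$ will show that the variable for $\Psi$ is false, and the clauses of $\varphi$ will show that it is true.

We repeatedly use the following observation. Suppose that a clause $C$ follows propositionally from some clauses already present, and that these involve only a bounded number of variables $\vec v$ besides those of $C$. Then each clause $(\vec v=\vec b)\to C$ is an asymmetric tautology, and resolving these gives $C$ in a bounded number of ATA steps. In this situation we say that $C$ follows \emph{locally}. Disjunctions containing a complementary pair need no derivation.

\medskip
\noindent\textsc{Step I: The prefix.} Let $H\geq n$ be the largest quantifier depth in $\pi$. Rename the bound variables of $\pi$ so that a subformula $Qx\,A$ of quantifier depth $h$ always binds $z_h$. No variable is captured, because depth decreases as one passes inside a quantifier. This naming is preserved when a quantifier-free formula is substituted for a variable.

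By an \emph{expression} we mean a formula in which some $z_j$ may occur \emph{loose}, that is, without its quantifier. We only consider subexpressions of formulae named as above. For an expression $B$, let $\lev(B)=j-1$, where $j$ is least such that $z_j$ is loose in $B$. If there is no such $j$, let $\lev(B)=H$. Note that
\begin{equation}\label{eqLevels}
\lev(Qz_h\,A)\geq h\quad\text{and}\quad\lev(A)\geq h-1.
\end{equation}

Throughout the derivation the prefix has the form
\[
\exists E_H\ \forall z_H\ \exists E_{H-1}\ \forall z_{H-1}\ \cdots\ \exists E_1\ \forall z_1\ \exists E_0,
\]
where the blocks $E_h$ may be empty. To bring $\Psi$ into this form, identify $x_h$ with $z_h$ if $Q_h=\forall$, place $x_h$ in $E_h$ if $Q_h=\exists$, and insert the remaining $z_h$ as vacuous variables. A variable introduced by a definition is always put at the right end of its block. The free variables of $\pi$, which we take to be distinct from the $x_h$, will be placed in $E_H$.

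\medskip
\noindent\textsc{Step II: Tables.} A \emph{table} for an expression $B$ provides, for each occurrence of a subexpression $C$ of $B$, a variable $[C]\in E_{\lev(C)}$ and the following clauses:
\begin{itemize}
\item $[C]\leftrightarrow C$, if $C$ is a variable or a constant;
\item $[C]\leftrightarrow\neg[D]$, if $C=\neg D$, and correspondingly for $\wedge$ and $\vee$;
\item if $C=Qz_h\,D$, then
\begin{equation}\label{eqTable}
(z_h=b)\to([D]\leftrightarrow[C]^b)\quad(b=0,1),\qquad [C]\leftrightarrow\big([C]^0\circ[C]^1\big).
\end{equation}
Here $[C]^0,[C]^1$ are two further variables of $E_{\lev(C)}$, and $\circ$ is $\vee$ if $Q=\exists$ and $\wedge$ if $Q=\forall$.
\end{itemize}

\begin{claim}\label{ClaimTable}
If the free variables of $B$ are in $E_H$, then a table for $B$, in new variables, can be added in polynomially many steps.
\end{claim}
\begin{proof}
We argue by induction on $B$. Variables, constants and connectives require one definition each. This is allowed because the level of a Boolean combination is the minimum of the levels of its components.

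Let $B=Qz_h\,D$, and construct a table for $D$. By \eqref{eqLevels}, we may define $e\leftrightarrow[D]$ with $e\in E_{h-1}$. Split $e$ at $z_h$, and call the new variables $[B]^0,[B]^1$. The first clauses of \eqref{eqTable} follow locally, after which we delete the clauses containing $e$. Define $[B]$ in $E_h$ by the last equivalence of \eqref{eqTable}.

It remains to move these three variables from $E_h$ to $E_{\lev(B)}$. For $j=h+1,\dots,\lev(B)$ in turn, apply a shift at $z_j$, taking for $W$ the variables of this table that lie to the right of $z_j$. These variables occur only in the clauses of this table. Those clauses do not contain $z_j$, which is neither bound nor loose in $B$. Their existential variables either belong to the table or are free variables in $E_H$. So the shift is permitted.

The shift moves $[B]$, $[B]^0$ and $[B]^1$ into $E_j$. It moves nothing else, since a subexpression of level $j-1$ would contain $z_j$.
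\end{proof}

The purpose of our naming convention is that a formula and its instances use the same inner universal variables. This lets us compare their tables.

\begin{claim}\label{ClaimInstance}
The following can be derived in polynomially many steps.
\begin{enumerate}
\item Given two tables for the same expression, the equivalence of their top variables.
\item Given tables for a formula $B=Qz_h\,A(z_h)$, a quantifier-free formula $t$, and $A(t)$, none of which has loose variables, the clauses
\begin{equation}\label{eqInstance}
([t]=b)\to\big([A(t)]\leftrightarrow[B]^b\big)\qquad(b=0,1).
\end{equation}
\end{enumerate}
\end{claim}
\begin{proof}
In (1), let $C,C'$ range over corresponding subexpression occurrences in the two tables, and let $\gamma$ be the empty conjunction. In (2), let $C$ range over the subexpression occurrences of $A(z_h)$, let $C'$ be the corresponding occurrence in $A(t)$, and let $\gamma$ be $(z_h=b)\wedge([t]=b)$. In both cases we derive
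\[
\gamma\to([C]\leftrightarrow[C'])
\]
by induction on $C$. For variables, constants and connectives this follows locally. When $C$ is $z_h$ in (2), we first use (1) to identify $[C']$ with $[t]$.

Suppose $C=Qz_j\,D$. Then $C'=Qz_j\,D'$, and $z_j$ does not occur in $\gamma$. From the induction hypothesis and \eqref{eqTable}, we locally obtain
\[
\gamma\wedge(z_j=c)\to([C]^c\leftrightarrow[C']^c)\qquad(c=0,1).
\]
By \eqref{eqLevels}, and since $[t]\in E_H$, all existential variables in these clauses are to the left of $z_j$. Remove $z_j$ by reduction. The desired equivalence then follows locally.

This proves (1). In (2), the case $C=A(z_h)$ and \eqref{eqTable} yield
\[
(z_h=b)\wedge([t]=b)\to\big([A(t)]\leftrightarrow[B]^b\big).
\]
Here every existential variable is in $E_H$, so we may remove $z_h$ by reduction.
\end{proof}

\noindent\textsc{Step III: Characteristic variables.} Define each free variable of $\pi$ that is not characteristic to be $0$, placing it in $E_H$. By very weak regularity, each characteristic variable $a$ has a unique critical formula $B_a$. By the side-variable condition, we can list these variables so that all characteristic variables occurring in $B_a$ precede $a$.

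Go through this list. On reaching $a$, construct a table for $B_a$ by Claim \ref{ClaimTable}. Then, as in Example \ref{ExWitness}, define $a$ in $E_H$ by
\begin{equation}\label{eqWitness}
a\leftrightarrow[B_a]^1\ \text{ if $B_a$ is existential},\qquad
a\leftrightarrow\neg[B_a]^1\ \text{ if $B_a$ is universal}.
\end{equation}
Afterwards, construct a table for every other formula of $\pi$, and for every formula or variable substituted in a quantifier inference. From now on, $[A]$ for such a formula $A$ denotes the top variable of its own table.

\medskip
\noindent\textsc{Step IV: Inferences.} For each sequent $\Gamma\vdash\Delta$ of $\pi$ in turn, we derive
\[
\bigvee_{A\in\Gamma}\neg[A]\ \vee\ \bigvee_{A\in\Delta}[A].
\]
For axioms and structural rules, including cut, this follows locally. The same holds for propositional rules, once Claim \ref{ClaimInstance}(1) has identified the auxiliary formulae with the components of the formula introduced.

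For weak inferences, \eqref{eqInstance} and \eqref{eqTable} locally give
\[
[A(t)]\to[\exists z_h\,A(z_h)]\qquad\text{or}\qquad[\forall z_h\,A(z_h)]\to[A(t)],
\]
as appropriate.

For a strong inference with critical formula $B=Qz_h\,A(z_h)$ and characteristic variable $a$, we have
\begin{equation}\label{eqHenkin}
[A(a)]\leftrightarrow[B].
\end{equation}
To see this, let $Q=\exists$ and use \eqref{eqInstance} and \eqref{eqWitness}. If $[B]^1$ is true, then so are $a$, $[A(a)]$ and $[B]$. If $[B]^1$ is false, then $a$ is false, and both sides of \eqref{eqHenkin} equal $[B]^0$. The case $Q=\forall$ is dual. Thus \eqref{eqHenkin} follows locally, and so does the clause for the conclusion of the inference, whether or not $a$ occurs in it.

At the end-sequent, we obtain the unit clause $\neg[\Psi]$.

\medskip
\noindent\textsc{Step V: The input formula.} Let $\Psi_h$ be the subexpression $Q_hz_h\dots Q_1z_1\,\varphi(\vec z)$ of $\Psi$; in what follows, $[\Psi_h]$ refers to the table for $\Psi$. Define variables $q_h\in E_h$ by
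\[
q_n\leftrightarrow1,\qquad q_{h-1}\leftrightarrow\big(q_h\wedge(x_h\leftrightarrow z_h)\big)\quad(h=n,\dots,1).
\]
We derive $q_h\to[\Psi_h]$ by induction on $h$.

From the definitions we obtain $q_0\to(x_i\leftrightarrow z_i)$ for every $i$. Hence, for each clause $C(\vec x)$ of $\varphi$ and each literal $l$ of it, the table yields $q_0\wedge l\to[C(\vec z)]$. Resolving with $C(\vec x)$ gives $q_0\to[C(\vec z)]$. Combining these gives $q_0\to[\Psi_0]$.

Given $q_{h-1}\to[\Psi_{h-1}]$, we locally obtain
\[
q_h\wedge(x_h=b)\wedge(z_h=b)\to[\Psi_h]^b\qquad(b=0,1).
\]
All existential variables here are to the left of $z_h$, so $z_h$ can be removed by reduction. If $Q_h=\forall$, then $x_h$ is $z_h$, and we have $q_h\to[\Psi_h]^b$ for both values of $b$. If $Q_h=\exists$, we resolve on $x_h$ and have $q_h\to[\Psi_h]^0\vee[\Psi_h]^1$. In either case, $q_h\to[\Psi_h]$ follows locally.

For $h=n$ this gives $[\Psi]$, and hence the empty clause. We have used each claim, and local reasoning, polynomially many times. Every step adds a bounded number of clauses and variables. So the whole derivation can be written down in polynomial time.
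\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Properties of $\qrat$}\label{SectProperties}
We record which parts of $\qrat$ the simulation uses, and what it says about propositional logic.

\subsection{A normal form}
Much of $\qrat$ turns out to be dispensable.

\begin{cor}
Every $\qrat$-refutation can be transformed in polynomial time into one in which:
\begin{enumerate}
\item QRATU is not used;
\item QRATA is used on a literal $l$ only when the new clause clashes, on another outer variable, with every clause containing $\bar l$;
\item EUR removes $l$ from $C$ only when there is no sequence of clauses from $C$ to a clause containing $\bar l$ in which neighbours share an existential variable to the right of $l$, with whatever signs.
\end{enumerate}
\end{cor}
\begin{proof}
Translate the refutation into $\G$ by \cite{CH}, and back by Theorem \ref{main}. The proof of Proposition \ref{PropShift} observes all three restrictions.
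\end{proof}

\subsection{Propositional formulae}
On a purely existential input, a $\qrat$-refutation that introduces no universal variables is just a $\mathrm{DRAT}$-refutation. The system $\mathrm{DRAT}$ is equivalent to extended resolution \cite{KRH}, and hence to extended Frege. Whether extended Frege simulates $\G$ on propositional tautologies is a long-standing question. By Corollary \ref{CorAll}, it can be stated entirely in terms of clauses:

\begin{cor}
Extended Frege simulates $\G$ on propositional tautologies if and only if $\mathrm{DRAT}$ simulates $\qrat$ on purely existential formulae.
\end{cor}

This also explains the presence of new universal variables in our proof. Let $\qrat^\exists$ be the variant in which only existential variables may be inserted.

\begin{proposition}\label{PropUniversals}
If $\qrat^\exists$ simulates $\G$, then extended Frege simulates $\G$ on propositional tautologies. On the other hand, a $\G$-refutation of $\Psi$ can be transformed in polynomial time into a $\qrat^\exists$-refutation of a formula that differs from $\Psi$ only by vacuous universal quantifiers.
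\end{proposition}
\begin{proof}
The first assertion follows from the remarks above. For the second, take the refutation given by Theorem \ref{main}. Put every universal variable that it inserts into the initial prefix, in the position it has in the final prefix. None of the inferences used is affected by vacuous variables.
\end{proof}

\section{Connections to Dependency Quantifiers}\label{SectDependency}
In a \emph{dependency QBF}, each existential variable $y$ has a set $D_y$ of universal variables. The formula is true if its clauses can be satisfied identically by making each $y$ a function of $D_y$. A QBF is the special case in which $D_y$ consists of the universal variables to the left of $y$. For universal $u$, put $D_u=\{u\}$. A literal has the same dependency set as its variable.

\begin{defi}[$\ind$, \cite{CP}]
The calculus $\ind$ derives clauses by the following rules:
\begin{itemize}
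\item resolution on any variable;
\item weakening of the prefix by new variables or larger dependency sets;
\item (reduction) from $C\vee(u=b)$ infer $C$, if $u$ is universal and $u\notin D_k$ for all $k\in C$;
\item (independent extension) given literals $k_1,k_2$ and a partial assignment $\alpha$ to the universal variables, introduce a new existential variable $v$ with
\[
D_v=(D_{k_1}\cup D_{k_2})\setminus\operatorname{dom}\alpha,
\]
together with the clauses $\alpha\to\big(v\leftrightarrow\neg(k_1\wedge k_2)\big)$.
\end{itemize}
\end{defi}

Even when the input is a QBF, the dependency sets soon cease to be linearly ordered. Nevertheless, the functions being defined can be described by short quantified formulae.

\begin{theorem}\label{ThmInd}
On QBFs, $\G$ simulates $\ind$.
\end{theorem}
\begin{proof}
Take a refutation of $\Psi=Q_nx_n\dots Q_1x_1.\varphi$, and let $\vec u$ list all its universal variables. At each stage, with current existential variables $\vec y$, we construct a formula $T(\vec u,\vec y)$ and $\G$-proofs of the universal closures of:
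\begin{enumerate}
\item[(a)] $\exists\vec y\ T(\vec u,\vec y)$;
\item[(b)] $T(\vec u,\vec y)\wedge T(\vec u',\vec y')\wedge\bigwedge_{u\in D_y}(u\leftrightarrow u')\to(y\leftrightarrow y')$, for each $y$ in $\vec y$;
\item[(c)] $\Psi\wedge T(\vec u,\vec y)\to C(\vec u,\vec y)$, for each clause $C$ obtained so far.
\end{enumerate}
We freely use replacement of equivalents, which has polynomial-size proofs in $\G$.

Write $\Psi_h(x_n,\dots,x_{h+1})$ for $Q_hx_h\dots Q_1x_1.\varphi$. Initially, let $T$ be
\[
\bigwedge_{h\,:\,Q_h=\exists}\big(x_h\leftrightarrow\Psi_{h-1}(x_n,\dots,x_{h+1},1)\big).
\]
This defines each existential variable from the variables to its left. So (a) is proved by introducing these variables one at a time, and (b) by replacement of equivalents along the prefix. For (c), derive $\Psi\wedge T\to\Psi_h$ for $h=n,\dots,0$. Universal quantifiers are instantiated, and existential ones are witnessed as in Example \ref{ExWitness}.

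Resolution and enlargement of dependency sets require no change to $T$. If the prefix is weakened by a new existential variable $y$, replace $T$ by $T\wedge\neg y$.

For a reduction of $C\vee(u=b)$, keep $T$ and reason in $\G$ as follows. Assume $\Psi$ and $T(\vec u,\vec y)$. Let $\vec u'$ be $\vec u$ with $u$ replaced by $1-b$. By (a), there is $\vec y'$ with $T(\vec u',\vec y')$. By (c) for the premise, $C(\vec u',\vec y')$ holds. By (b) and the side condition, each variable of $C$ has the same value in both tuples. Hence $C(\vec u,\vec y)$ holds.

For an independent extension, let $\vec u^\alpha$ be the result of applying $\alpha$ to $\vec u$, and write $f(\vec u,\vec y)$ for $\neg(k_1\wedge k_2)$. We would like the new formula to be
\begin{equation}\label{eqTwice}
\exists\vec p\ \Big(T(\vec u,\vec y)\wedge T(\vec u^\alpha,\vec p)\wedge\big(v\leftrightarrow f(\vec u^\alpha,\vec p)\big)\Big).
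\end{equation}
This contains $T$ twice. We merge the two occurrences by the familiar device of Stockmeyer and Meyer \cite{SM}, which Avigad \cite{Av} used to eliminate definitions from proofs. Namely, let $T'(\vec u,\vec y,v)$ be \eqref{eqTwice} with its first two conjuncts replaced by
\[
\forall\vec w\,\forall\vec r\ \Big(\big((\vec w,\vec r)=(\vec u,\vec y)\vee(\vec w,\vec r)=(\vec u^\alpha,\vec p)\big)\to T(\vec w,\vec r)\Big),
\]
where equality of tuples means componentwise equivalence. The equivalence of $T'$ with \eqref{eqTwice} has a polynomial-size proof.

Property (a) for $T'$ follows from two instances of (a) for $T$. The old instances of (b) and (c) persist, since $T'$ implies $T$. If $\vec u$ and $\vec u'$ agree on $D_v$, then $\vec u^\alpha$ and $(\vec u')^\alpha$ agree on $D_{k_1}\cup D_{k_2}$, so (b) for $T$ gives (b) for $v$. Finally, if $\vec u$ satisfies $\alpha$, then $\vec u^\alpha=\vec u$, and so $\vec p=\vec y$ by (b). This gives (c) for the new clauses.

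Each stage lengthens $T$ by an additive polynomial amount. Its statements (a)--(c) follow from those of the preceding stage by a derivation of polynomial size, and proofs may reuse earlier lines. When the empty clause is reached, (a) and (c) yield $\Psi\vdash$.
\end{proof}

The system $\dqrat$ \cite{Bl} is the analogue of $\qrat$ for dependency QBFs. We need only the following of its features. It allows new variables with arbitrary dependency sets, deletion, ATA and reduction. It allows a clause with an existential literal $l$ to be added if it clashes with every clause containing $\bar l$ on another variable $x$ with $D_x\subseteq D_l$. Finally, it allows the dependency sets to be shrunk by the reflexive resolution-path dependency scheme. In particular, this removes $u$ from all existential dependency sets whenever no clause containing $u$ is joined to one containing $\neg u$ by a sequence of clauses in which neighbours share an existential variable depending on $u$.

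In recent work \cite{CP2}, Chew and Peitl obtain a system equivalent to $\ind$ by adding a further dependency scheme to $\dqrat$. The derivation \eqref{coin} shows that no addition is needed.

\begin{proposition}\label{PropDQRAT}
On all dependency QBFs, $\dqrat$ simulates $\ind$.
\end{proposition}
\begin{proof}
Resolution, reduction and new variables are available directly. To enlarge $D_y$, introduce $y'$ with the larger dependency set, add $y'\leftrightarrow y$, derive every clause with $y'$ in place of $y$, and delete the clauses containing $y$.

Next, we show how to add, for an existential variable $e$ and $u\in D_e$, variables $e^0,e^1$ with dependency set $D_e\setminus\{u\}$ and the clauses $(u=b)\to(e\leftrightarrow e^b)$. Follow the proof of Proposition \ref{PropShift}, with $Y=\{y\text{ existential}:u\in D_y\}$ and $D_{y^b}=D_y$. When only the clauses \eqref{eqSide} remain, the $0$-clauses and $1$-clauses share no existential variable depending on $u$. So the dependency scheme removes $u$ from every $D_{y^b}$, and reduction gives the clauses $C^b$. Recombine with $u'=u$, giving $y'$ the original dependency set of $y$, and delete as for a split. The scheme may have shrunk further dependency sets; restore them as in the previous paragraph.

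For an independent extension, first define $v_0\leftrightarrow\neg(k_1\wedge k_2)$ with $D_{v_0}=D_{k_1}\cup D_{k_2}$. Go through the literals $u=b$ of $\alpha$ with $u\in D_{v_0}$, each time passing from the current variable $e$ to $e^b$. The last variable $v$ has the required dependency set, and $\alpha\to(v\leftrightarrow v_0)$ follows by resolution. Derive the extension clauses for $v$ and delete the auxiliary clauses. Each rule is thus simulated at polynomial cost, up to renaming and vacuous variables.
\end{proof}

Theorems \ref{main} and \ref{ThmInd} and Proposition \ref{PropDQRAT}, together with the simulations of \cite{CP} recalled in Section \ref{SectPrelim}, prove Corollary \ref{CorAll}.

\section{Concluding Remarks}
Our results concern refutations. The variant of $\qrat$ that certifies true formulae has different rules, and we make no claim about it.

Two questions are suggested by the proof. First, Proposition \ref{PropShift} relies on deletion, both to disconnect the two halves of an expansion and to discard them afterwards. We do not know how strong $\qrat$ is without deletion. Second, we spend one quantifier alternation for each level of quantifier depth in the given proof. It would be interesting to know whether bounding the alternations allowed in a $\qrat$ prefix gives a hierarchy that matches the fragments $\G_i$ of \cite{KP}.

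\end{document}
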